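\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\corn}{\operatorname{corn}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\title[A short proof of a Murnaghan--Nakayama rule]{A Short Proof of the Murnaghan--Nakayama Rule for Dual Stable Grothendieck Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Hiep and Thuy expanded the product of a power sum and a dual stable Grothendieck function as a diagonal term plus a sum over corner-connected broken ribbons with signed binomial coefficients. We give a short proof of their theorem, modelled on the classical proof for Schur functions. After a shift of the alphabet, the Jacobi--Trudi determinant becomes an alternant on which a power sum acts by raising one exponent at a time. One two-row identity and one sign-reversing involution then produce the whole expansion. The same steps give the rule for the refined dual canonical functions, which contains the two-parameter formula of Kundu and Pattanayak.
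\end{abstract}
\maketitle

\section{Introduction}
The classical Murnaghan--Nakayama rule has a very short proof: multiplying an alternant by the power sum $p_k$ raises one exponent by $k$, and moving that exponent back into order traces out a ribbon \cite[Ch.~I, \S3, Example~11]{Macdonald}. In this paper, we carry that proof over to the dual stable Grothendieck functions $g_\lambda$ of Lam and Pylyavskyy \cite{LP}. The numbers to be computed are the coefficients in
\[
 g_\lambda p_k=\sum_\mu F_k(\lambda,\mu)\,g_\mu,\qquad k\ge1.
\]

Nguyen--Hiep--Son--Thuy \cite{NguyenEtAl} treat the corresponding problem for the Hall-dual functions $G_\lambda$, and Kundu \cite{Kundu} derives their rule from alternants. For the $g$-basis, a signed enumeration of the coefficients is the stable case of Nguyen's rule for $K$-$k$-Schur functions \cite{NguyenKk}. The closed formula, recalled below as Theorem~\ref{thm:main}, is due to Hiep and Thuy \cite[Theorem~2.1]{HT}.

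We know of three proofs of this formula. The first proof in \cite{HT} inserts both of Yeliussizov's dual Pieri rules \cite{Yeliussizov} into Newton's identity, and evaluates the sum over intermediate partitions by applying a differential operator to a product of row factors. The second starts from the skew Jacobi--Trudi and bialternant formulas of Amanov--Yeliussizov \cite{AY}. It passes to the Schur basis and back by Cauchy--Binet, accounts for the tail of a truncated convolution, and evaluates cofactors by Schur complements. The third, by Kundu and Pattanayak \cite{KP}, covers the two-parameter functions $g_\lambda^{(\alpha,\beta)}$. It uses noncommutative Schur operators, the hook expansion of $p_k$, and the Fomin--Greene cancellation, and then sums over the remaining hook histories.

Our contribution is a proof that needs none of these tools. Apart from the fact that $g_\lambda$ has top component $s_\lambda$, the only result about $g_\lambda$ that we quote is its Jacobi--Trudi formula for straight shapes \cite{LN}. We evaluate $g_\lambda$ at the alphabet $x_1+\dots+x_n-(n-1)$, where it becomes
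\[
 \frac{\det\bigl[x_j^{\lambda_i}(x_j-1)^{n-i}\bigr]_{i,j=1}^n}{\prod_{i<j}(x_i-x_j)}.
\]
Raising an exponent now gives an alternant of the same kind, so no change of basis is required. A two-row identity moves the raised exponent upward one row at a time. Each move has two outcomes, which are the vertex junction and the edge junction of a corner-connected broken ribbon. After one cancellation, each off-diagonal generating function is a sum of at most two terms. The diagonal correction $n-1$, which takes a separate computation in \cite{HT}, is here the shift of the alphabet.

Several ingredients have earlier sources. Up to normalization, the alternants above occur as dual wavefunctions in the work of Motegi--Sakai \cite{MS}. Two-row straightening relations are known for $G_\lambda$ from Buch \cite{Buch}, and for a family containing $g_\lambda$ from Blasiak--Morse--Seelinger \cite{BMS}; Lemma~\ref{lem:two} is a generating-function form of such a relation. The second proof in \cite{HT} also raises exponents, but in Schur alternants. The elementary description of the statistics in Lemma~\ref{lem:rows} comes from \cite{HT} as well. Both lemmas are proved here in full.

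Section~\ref{sec:notation} fixes the notation and recalls the theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:refined}, which is not needed for that proof, repeats the argument with two sequences of parameters.

\section{Notation and the main result}\label{sec:notation}
A partition $\lambda$ has size $|\lambda|$ and length $\ell(\lambda)$. We pad partitions with zeros, put $\lambda_0=\infty$, and write $\corn(\lambda)=\#\{i\ge1:\lambda_i>\lambda_{i+1}\}$. The symbol $\ind_P$ is the indicator of a statement $P$, and $[z^m]$ extracts the coefficient of $z^m$. The binomial coefficient $\binom xm$ means $x(x-1)\cdots(x-m+1)/m!$ for $m\ge0$ and $0$ for $m<0$.

Let $\Lambda=\mathbb Z[h_1,h_2,\ldots]$ be the ring of symmetric functions, and put $H(w)=\sum_{m\ge0}h_mw^m$. Each $g_\lambda$ equals $s_\lambda$ plus terms of lower degree. Hence the $g_\lambda$ with $|\lambda|\le N$ form a basis of the symmetric functions of degree at most $N$. The Jacobi--Trudi formula \cite{LN} (see also \cite[Section~2]{BMS} and \cite[Theorem~1.3]{HJKSS}) states that
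\begin{equation}\label{eq:JT}
 g_\lambda=\det\Bigl[\,[w^{\lambda_i-i+j}]\,(1-w)^{1-i}H(w)\Bigr]_{i,j=1}^n,
 \qquad n\ge\ell(\lambda).
\end{equation}

For $\lambda\subsetneq\mu$, let $d$, $r$, and $c$ count the boxes, the occupied rows, and the edge-connected components of $\mu/\lambda$, and let
\begin{equation}\label{eq:boundary}
 B=\bd(\lambda,\mu)=\sum_{i\ge1}\bigl(\ind_{\mu_i>\lambda_{i+1}}-\ind_{\lambda_i>\mu_{i+1}}\bigr).
\end{equation}
The diagram $\mu/\lambda$ is a \emph{corner-connected broken ribbon} if it has no $2\times2$ block and is connected when boxes sharing an edge or a vertex are regarded as adjacent.

\begin{theorem}[Hiep--Thuy]\label{thm:main}
Let $\lambda,\mu$ be partitions. For every $k\ge1$,
\begin{equation}\label{eq:diagonal}
 F_k(\lambda,\lambda)=-\corn(\lambda).
\end{equation}
If $\lambda\subsetneq\mu$ and $\mu/\lambda$ is a corner-connected broken ribbon, then $B\ge0$ and
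\begin{align}
 \sum_{k\ge1}F_k(\lambda,\mu)z^k&=(-1)^{r-c}\frac{z^{d+c-1}}{(1-z)^B},\label{eq:gf}\\
 F_k(\lambda,\mu)&=(-1)^{r-c}\binom{k-d+B-c}{k-d-c+1},\qquad k\ge1.\label{eq:closed}
\end{align}
For every other $\mu\ne\lambda$, including every $\mu\nsupseteq\lambda$, all the coefficients $F_k(\lambda,\mu)$ are zero.
\end{theorem}

We first translate these definitions into row lengths.

\begin{lemma}\label{lem:rows}
For $\lambda\subsetneq\mu$, the diagram $\mu/\lambda$ is a corner-connected broken ribbon if and only if its occupied rows form an interval $s,\ldots,q$ and $\mu_{i+1}\in\{\lambda_i,\lambda_i+1\}$ for $s\le i<q$. In that case, put
\[
 e=\sum_{i=s}^{q-1}(\mu_{i+1}-\lambda_i),\qquad
 \tau_-=\ind_{\mu_s=\lambda_{s-1}},\qquad
 \tau_+=\ind_{\lambda_q=\lambda_{q+1}}.
\]
Then
\begin{equation}\label{eq:stats}
 r-c=e,\qquad d+c-1=\mu_s-\lambda_q+q-s,\qquad B=q-s+\tau_-+\tau_+\ge0.
\end{equation}
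\end{lemma}
\begin{proof}
Two occupied rows $i,i+1$ are disjoint, meet in a vertex, meet in one edge, or contain a $2\times2$ block according as $\mu_{i+1}-\lambda_i$ is negative, $0$, $1$, or larger. This gives the criterion and $c=r-e$. The second identity follows from $d=\mu_s-\lambda_q+e$ and $r=q-s+1$. The $i$th summand of \eqref{eq:boundary} is zero if rows $i$ and $i+1$ are both unoccupied. Otherwise it is $1-\ind_{\lambda_i>\mu_{i+1}}$, which equals $\tau_-$ for $i=s-1$, equals $1$ for $s\le i<q$, and equals $\tau_+$ for $i=q$.
\end{proof}

\section{The proof}\label{sec:proof}
\subsection{An alternant for the shifted alphabet}
Fix $n\ge1$ and let $V=\prod_{1\le i<j\le n}(x_i-x_j)$. For any sequence $\nu=(\nu_1,\ldots,\nu_n)$ of nonnegative integers, set
\[
 A(\nu)=V^{-1}\det\bigl[x_j^{\nu_i}(x_j-1)^{n-i}\bigr]_{i,j=1}^n.
\]
Define a ring homomorphism $\pi:\Lambda\to\mathbb Z[x_1,\ldots,x_n]$ by $\pi H(w)=(1-w)^{n-1}/\prod_{l=1}^n(1-x_lw)$. Since $\log H(w)=\sum_{k\ge1}p_kw^k/k$, we have
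\begin{equation}\label{eq:pk}
 \pi(p_k)=x_1^k+\dots+x_n^k-(n-1).
\end{equation}

\begin{lemma}\label{lem:alt}
For partitions $\nu$ of length at most $n$, we have $\pi(g_\nu)=A(\nu)$, and these polynomials are linearly independent.
\end{lemma}
\begin{proof}
For any polynomials $f_1,\ldots,f_n$ in one variable,
\begin{equation}\label{eq:classical}
 V^{-1}\det\bigl[f_i(x_j)\bigr]
 =\det\biggl[\,[w^{j-n}]\,\frac{f_i(1/w)}{\prod_l(1-x_lw)}\biggr].
\end{equation}
Indeed, both sides are multilinear and alternating in the $f_i$, and for monomials of decreasing degrees this is the Jacobi--Trudi formula for Schur polynomials \cite[Ch.~I, (3.4)]{Macdonald}. For $f_i=x^{\nu_i}(x-1)^{n-i}$, the $(i,j)$ entry on the right is $[w^{\nu_i-i+j}]\,(1-w)^{1-i}\pi H(w)$, so \eqref{eq:JT} gives $A(\nu)=\pi(g_\nu)$. Independence holds because the top homogeneous component of $A(\nu)$ is $s_\nu(x_1,\ldots,x_n)$.
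\end{proof}

\subsection{The two-row identity}
We put a star on an entry to denote the series
\[
 A(\ldots,b^*,\ldots)=\sum_{k\ge0}z^kA(\ldots,b+k,\ldots).
\]
Viewing each row of the determinant as a function of $x$ evaluated at $x_1,\ldots,x_n$, the star multiplies its row by $y=(1-zx)^{-1}$. In this subsection, we display only two adjacent entries of $A$. The others are arbitrary and fixed.

\begin{lemma}\label{lem:two}
For every $a\ge0$,
\begin{align}
 A(a,a+1)&=A(a,a),\label{eq:equal}\\
 (1-z)A(a,a^*)&=A(a,a)+z\bigl(A(a^*,a)-A(a^*,a+1)\bigr).\label{eq:two}
\end{align}
\end{lemma}
\begin{proof}
Let the entries be in positions $i,i+1$, and put $f=x^a(x-1)^{n-i-1}$. Write $D(u,v)$ for $V^{-1}$ times the determinant whose rows $i,i+1$ are $uf,vf$. Then $D$ is bilinear and alternating, and
\[
 A(a,a+1)-A(a,a)=D(x-1,x)-D(x-1,1)=0.
\]
Since $(1-z)y=1+z(x-1)y$, we also have
\[
 (1-z)D(x-1,y)=D(x-1,1)+zD\bigl((x-1)y,\,1-x\bigr),
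\]
which is \eqref{eq:two}.
\end{proof}

For $b\le a$, we have $A(a,b^*)=\sum_{m=b}^{a-1}z^{m-b}A(a,m)+z^{a-b}A(a,a^*)$. Substituting \eqref{eq:two} gives
\begin{equation}\label{eq:step}
 A(a,b^*)=\sum_{m=b}^{a}\frac{z^{m-b}}{(1-z)^{\ind_{m=a}}}A(a,m)
 +\frac{z^{a-b+1}}{1-z}\bigl(A(a^*,a)-A(a^*,a+1)\bigr).
\end{equation}
Thus the star either disappears or moves one position to the left, leaving $a$ or $a+1$ behind.

\subsection{Straightening and the generating function}
Fix a partition $\lambda$ with $\ell(\lambda)\le n$. A triple $(s,q,\nu)$, with $1\le s\le q\le n$ and $\nu\in\mathbb Z^n$, is \emph{admissible} if $\nu$ agrees with $\lambda$ outside positions $s,\ldots,q$ and
\[
 \lambda_s\le\nu_s\le\lambda_{s-1},\qquad
 \nu_{i+1}\in\{\lambda_i,\lambda_i+1\}\quad(s\le i<q).
\]
It is \emph{reduced} if, in addition, $\nu_i>\lambda_i$ for $s\le i<q$. The weight of an admissible triple is
\begin{equation}\label{eq:weight}
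 W(s,q,\nu)=(-1)^{e}\frac{z^{\nu_s-\lambda_q+q-s}}{(1-z)^{q-s+\tau_-}},
\end{equation}
where $e=\sum_{i=s}^{q-1}(\nu_{i+1}-\lambda_i)$ and $\tau_-=\ind_{\nu_s=\lambda_{s-1}}$, as in Lemma~\ref{lem:rows}.

\begin{proposition}\label{prop:straighten}
We have
\begin{equation}\label{eq:straighten}
 \sum_{q=1}^nA(\lambda_1,\ldots,\lambda_q^*,\ldots,\lambda_n)
 =\sum_{(s,q,\nu)\ \mathrm{reduced}}W(s,q,\nu)A(\nu).
\end{equation}
Every $\nu$ on the right is a partition containing $\lambda$.
\end{proposition}
\begin{proof}
In the $q$th term on the left, apply \eqref{eq:step} repeatedly until the star disappears, say in position $s$. This is possible because the starred entry and all entries to its left are still those of $\lambda$. A star in position $1$ is expanded by its definition, in agreement with $\lambda_0=\infty$. The outcomes are exactly the admissible triples $(s,q,\nu)$. The move from position $i+1$ to position $i$ contributes $\pm z^{\lambda_i-\lambda_{i+1}+1}/(1-z)$, with a minus sign when $\nu_{i+1}=\lambda_i+1$. The disappearance of the star contributes $z^{\nu_s-\lambda_s}/(1-z)^{\tau_-}$. The product of these factors is \eqref{eq:weight}.

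If an admissible triple is not reduced, take the least $i$ with $s\le i<q$ and $\nu_i=\lambda_i$, and switch $\nu_{i+1}$ between $\lambda_i$ and $\lambda_i+1$. This does not change $\nu_1,\ldots,\nu_i$, so it is an involution. It negates $W$ and, by \eqref{eq:equal}, preserves $A(\nu)$. Hence only the reduced triples remain.

For a reduced triple, $\nu_i\ge\lambda_i$ for all $i$, and $\nu_i\ge\lambda_i+1\ge\nu_{i+1}$ for $s\le i<q$. For every other $i<n$, we have $\nu_i\ge\lambda_i\ge\nu_{i+1}$. So $\nu$ is a partition.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Given $\lambda$, $\mu$, and $k\ge1$, choose $n$ larger than both $|\lambda|+k$ and $\ell(\mu)$. By degree, every $g_\nu$ occurring in $g_\lambda p_k$ has $\ell(\nu)<n$. Applying $\pi$ to $g_\lambda(p_k+n-1)$ and using \eqref{eq:pk} and Lemma~\ref{lem:alt}, we obtain
\begin{align*}
 \sum_\nu\bigl(F_k(\lambda,\nu)+(n-1)\delta_{\lambda\nu}\bigr)A(\nu)
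 &=(x_1^k+\dots+x_n^k)A(\lambda)\\
 &=\sum_{q=1}^nA(\lambda_1,\ldots,\lambda_q+k,\ldots,\lambda_n).
\end{align*}
The last equality holds term by term in the expansion of the determinants over permutations. Its right side is the coefficient of $z^k$ in \eqref{eq:straighten}. By linear independence,
\begin{equation}\label{eq:coefficient}
 F_k(\lambda,\mu)+(n-1)\delta_{\lambda\mu}
 =[z^k]\sum_{s,q:\ (s,q,\mu)\ \mathrm{reduced}}W(s,q,\mu).
\end{equation}
If $(s,q,\mu)$ is reduced, then $\mu\supseteq\lambda$ and the occupied rows of $\mu/\lambda$ are $s,\ldots,q$ or $s,\ldots,q-1$. By Lemma~\ref{lem:rows}, the sum is therefore empty unless $\mu=\lambda$ or $\mu/\lambda$ is a corner-connected broken ribbon.

If $\mu=\lambda$, the reduced triples are $(q,q,\lambda)$ for $1\le q\le n$. The weight is $(1-z)^{-1}$ for the $n-1-\corn(\lambda)$ indices $q$ with $\lambda_q=\lambda_{q-1}$, and $1$ for the others. This proves \eqref{eq:diagonal}.

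Finally, let $\mu/\lambda$ be a corner-connected broken ribbon occupying rows $s,\ldots,q$, so that $q<n$. The triple $(s,q,\mu)$ is reduced. The only other candidate is $(s,q+1,\mu)$. Since $\mu_{q+1}=\lambda_{q+1}$, it is reduced exactly when $\lambda_{q+1}=\lambda_q$, and its weight is then $\frac{z}{1-z}W(s,q,\mu)$. By \eqref{eq:weight} and \eqref{eq:stats}, the sum in \eqref{eq:coefficient} equals
\[
 \frac{W(s,q,\mu)}{(1-z)^{\tau_+}}=(-1)^{r-c}\frac{z^{d+c-1}}{(1-z)^B}.
\]
This series does not depend on $n$ and has no constant term, which proves \eqref{eq:gf}. Formula \eqref{eq:closed} follows from $[z^j](1-z)^{-B}=\binom{B+j-1}{j}$ with $j=k-d-c+1$.
\end{proof}

\begin{example}
Take $\lambda=(2,1)$ and $k=3$, and omit trailing zeros. For $q=2$, formula \eqref{eq:step} reads
\[
 A(2,1^*)=A(2,1)+\frac{z}{1-z}A(2,2)+\frac{z^2}{1-z}\bigl(A(2^*,2)-A(2^*,3)\bigr).
\]
The involution removes the initial terms $A(2,2)-A(2,3)$ of the last bracket. The coefficients of $z^3$ for all $q$ are as follows.
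\begin{center}
\begin{tabular}{@{}cl@{}}
\toprule
$q$ & contribution\\
\midrule
$1$ & $A(5,1)$\\
$2$ & $A(2,2)+A(3,2)-A(3,3)$\\
$3$ & $A(2,1,1)+A(2,2,1)-A(2,2,2)$\\
$4$ & $A(2,1)+2A(2,1,1)-2A(2,1,1,1)$\\
$5$ & $A(2,1)-A(2,1,1,1)+A(2,1,1,1,1)$\\
$6,\ldots,n$ & $A(2,1)$ each\\
\bottomrule
\end{tabular}
\end{center}
Adding these and subtracting $(n-1)A(2,1)$ recovers the expansion computed in \cite{HT}:
\begin{align*}
 g_{(2,1)}p_3={}&-2g_{(2,1)}+g_{(5,1)}+g_{(2,2)}+g_{(3,2)}-g_{(3,3)}+3g_{(2,1,1)}\\
 &+g_{(2,2,1)}-g_{(2,2,2)}-3g_{(2,1,1,1)}+g_{(2,1,1,1,1)}.
\end{align*}
\end{example}

\section{Two sequences of parameters}\label{sec:refined}
Let $\alpha_1,\alpha_2,\ldots$ and $\beta_1,\beta_2,\ldots$ be indeterminates, and put $\alpha_0=0$. The refined dual canonical functions of Hwang--Jang--Kim--Song--Song satisfy \cite[Theorem~1.3]{HJKSS}
\begin{equation}\label{eq:JTrefined}
 \widetilde g_\lambda=\det\biggl[\,[w^{\lambda_i-i+j}]\,
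 \frac{\prod_{0\le l<\lambda_i}(1-\alpha_lw)}{\prod_{1\le l<i}(1-\beta_lw)}H(w)\biggr]_{i,j=1}^n,
 \qquad n\ge\ell(\lambda).
\end{equation}
Their top component in $x$ is again $s_\lambda$. Write $\widetilde g_\lambda p_k=\sum_\mu\widetilde F_k(\lambda,\mu)\widetilde g_\mu$.

\begin{theorem}\label{thm:refined}
For every $k\ge1$,
\[
 \widetilde F_k(\lambda,\lambda)=\sum_{i\ge1:\ \lambda_i>\lambda_{i+1}}(\alpha_{\lambda_i}^k-\beta_i^k).
\]
Let $\mu/\lambda$ be a corner-connected broken ribbon, with $s,q,\tau_\pm$ as in Lemma~\ref{lem:rows}. Put $\varepsilon_i=\beta_i-\alpha_{\lambda_i}$ if $\mu_{i+1}=\lambda_i$, and $\varepsilon_i=-1$ if $\mu_{i+1}=\lambda_i+1$. Then
\begin{equation}\label{eq:refined}
 \sum_{k\ge1}\widetilde F_k(\lambda,\mu)z^k
 =\frac{\varepsilon_s\cdots\varepsilon_{q-1}\,z^{d+c-1}}
 {\prod_{l=\lambda_q+\tau_+}^{\mu_s-\tau_-}(1-\alpha_lz)\,\prod_{l=s-\tau_-}^{q-1+\tau_+}(1-\beta_lz)}.
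\end{equation}
All other coefficients are zero.
\end{theorem}
\begin{proof}
Redefine $A(\nu)$ by taking $\prod_{0\le l<\nu_i}(x-\alpha_l)\prod_{i\le l<n}(x-\beta_l)$ as its $i$th row, and let a star still multiply a row by $y$. Put $\pi H(w)=\prod_{l=1}^{n-1}(1-\beta_lw)/\prod_{l=1}^n(1-x_lw)$. By \eqref{eq:classical} and \eqref{eq:JTrefined}, Lemma~\ref{lem:alt} holds for $\widetilde g_\nu$. The constant $n-1$ in \eqref{eq:pk} becomes $\beta_1^k+\dots+\beta_{n-1}^k$.

We have $(1-tz)y=1+z(x-t)y$ for every $t$. Taking $t=\alpha_b$ gives the first identity below, for a single entry. The proof of Lemma~\ref{lem:two}, with $t=\beta_i$ and $\beta_i-x=(\beta_i-\alpha_a)-(x-\alpha_a)$, gives the other two, for positions $i,i+1$:
\begin{align*}
 (1-\alpha_bz)A(b^*)&=A(b)+zA\bigl((b+1)^*\bigr),\\
 A(a,a+1)&=(\beta_i-\alpha_a)A(a,a),\\
 (1-\beta_iz)A(a,a^*)&=A(a,a)+z\bigl((\beta_i-\alpha_a)A(a^*,a)-A(a^*,a+1)\bigr).
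\end{align*}
Apply the first identity while the starred entry is smaller than its left neighbour, and the third when the two are equal. The outcomes are the same admissible triples as before, now with weights
\[
 W(s,q,\nu)=\frac{\varepsilon_s\cdots\varepsilon_{q-1}\,z^{\nu_s-\lambda_q+q-s}}
 {\prod_{l=\lambda_q}^{\nu_s-\tau_-}(1-\alpha_lz)\,\prod_{l=s-\tau_-}^{q-1}(1-\beta_lz)},
\]
where $\varepsilon_i$ and $\tau_-$ are computed from $\nu$. By the second identity, the same involution cancels the triples that are not reduced. Hence \eqref{eq:coefficient} holds for $\widetilde F_k$, with the new weights and the new constant.

For $\mu\ne\lambda$, the extra triple $(s,q+1,\mu)$, when it is reduced, multiplies the total by
\[
 1+\frac{(\beta_q-\alpha_{\lambda_q})z}{1-\beta_qz}=\frac{1-\alpha_{\lambda_q}z}{1-\beta_qz},
\]
which gives \eqref{eq:refined}. On the diagonal, $[z^k]W(q,q,\lambda)$ is $\beta_{q-1}^k$ if $\lambda_q=\lambda_{q-1}$, and $\alpha_{\lambda_q}^k$ otherwise. Summing over $q$ and subtracting $\beta_1^k+\dots+\beta_{n-1}^k$ gives the stated value.
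\end{proof}

Setting $\alpha_l=-\alpha$ and $\beta_l=\beta$ for all $l\ge1$ turns $\widetilde g_\lambda$ into $g_\lambda^{(\alpha,\beta)}$. The right side of \eqref{eq:refined} then becomes
\[
 \frac{(-1)^{r-c}(\alpha+\beta)^{c-1}z^{d+c-1}}{(1+\alpha z)^{d+c-B}(1-\beta z)^B},
\]
which is the boundary product formula of \cite{KP}.

\end{document}
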